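\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand\1{{\mathds 1}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\D{\mathfrak{D}}
\def\eps{\varepsilon}
\def\d{{\,\rm d}}

\title[Stable molecules in Kohn-Sham theory]{The net charge of stable molecules\\ in Kohn-Sham theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in Kohn-Sham theory with the local density approximation, a stable molecule with $N$ electrons and $K\ge2$ nuclei of total charge $Z$ satisfies $|N-Z|\le C\sqrt K$. The constant is independent of the nuclear charges, which need not be large or comparable. We also obtain a lower bound on the internuclear distances and a bound on the chemical potential, both uniform in the number and the charges of the nuclei. The proof splits the molecule in two ways: along electric field lines, and by random half-spaces which are deformed so as to leave the atomic cores intact.
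\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable molecules are nearly neutral. A diatomic molecule with more than a few excess charges of either sign breaks up or sheds electrons, however heavy its atoms are. For clusters, the smallest size at which a net charge $Q$ is observed grows roughly like $Q^2$ \cite{Naher}, as in Rayleigh's analysis of a charged drop \cite{Rayleigh}. One would like to derive these facts from quantum theory.

Consider $N$ electrons and $K$ nuclei of total charge $Z$. Most of the rigorous work concerns clamped nuclei. In that setting Lieb \cite{Lieb} proved that $N<2Z+K$, and the bound $N\le Z+CK$ is known as the ionization conjecture. It was established in Thomas-Fermi-von Weizs\"acker theory by Benguria and Lieb \cite{BL}, and for atoms in reduced and full Hartree-Fock theory by Solovej \cite{S91,S03}; see also \cite{Goto1}. In Thomas-Fermi-Dirac-von Weizs\"acker theory it was proved for atoms in \cite{FNV} and for molecules in \cite{CW}. A proof in Schr\"odinger theory appears in the recent preprint \cite{OAI}.

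Such results do not limit the positive charge. Nor can they be expected to be sublinear in $K$, since one may clamp $K$ negative ions far from each other. Both restrictions arise only when the nuclei are free to move. For this problem Solovej \cite{S90} and Ruskai and Solovej \cite{RuS} proved asymptotic neutrality, $N/Z\to1$, for a fixed number of heavy nuclei. The existence of stable molecules in mean-field models was studied by Catto and Lions \cite{CL}. We are not aware of a published bound on $Z-N$ which is independent of the nuclear charges, or of one with Rayleigh's dependence on $K$.

We settle these two questions in Kohn-Sham theory \cite{KS} with the local density approximation. We use the extended form of the model, which allows fractional occupation numbers \cite{AC}. The nuclei have charges $z_1,\dots,z_K\ge1$ and distinct positions $R=(R_1,\dots,R_K)$. For an operator $0\le\gamma\le2$ on $L^2(\R^3)$ with density $\rho$, let
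\begin{align*}
\cE(\gamma,R)&=\Tr(-\Delta\gamma)-\sum_{k}\int\frac{z_k\rho(x)}{|x-R_k|}\d x+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\d x\d y\\
&\qquad+\int e(\rho(x))\d x+\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|}.
\end{align*}
About the exchange-correlation energy we assume only that
$$
e\in C^1([0,\infty)),\qquad e(0)=0,\qquad |e'(t)|\le c^{\rm xc}\,t^{1/3}.
$$
This covers Dirac's exchange term, and also reduced Hartree-Fock theory, where $e=0$. A \emph{stable molecule} is a minimizer $(\gamma,R)$ for
\begin{equation}\label{eq:problem}
\inf\big\{\cE(\gamma,R):\ 0\le\gamma\le2,\ \Tr\gamma=N,\ \Tr(-\Delta\gamma)<\infty,\ R\in\R^{3K}\big\}.
\end{equation}
Neither $N>0$ nor the $z_k$ have to be integers. A constant is called \emph{universal} if it depends only on $c^{\rm xc}$.

\begin{theorem}[Net charge]\label{thm:main}
There is a universal constant $C$ such that every stable molecule with $K\ge2$ nuclei satisfies
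$$|N-Z|\le C\sqrt K.$$
\end{theorem}

In particular, the net charge of a stable diatomic molecule is bounded, whatever its two nuclei are. The assumption $K\ge2$ is needed because atoms can be highly ionized. We do not know whether the exponent $1/2$ is optimal. Our proof does not cover the Hartree-Fock or Schr\"odinger models.

Let $-\mu\le0$ be the Fermi level of $\gamma$, see \eqref{eq:EL}, and let
$$
d=\min_{k\ne l}|R_k-R_l|,\qquad \delta(x)=\min_k|x-R_k|.
$$
The uniformity in the nuclear charges comes from the next result.

\begin{theorem}[Bond lengths and chemical potential]\label{thm:bond}
There is a universal constant $C$ such that every stable molecule with $K\ge2$ nuclei satisfies $d\ge C^{-1}$ and $\mu\le C$.
\end{theorem}

For neutral molecules with a fixed number of nuclei, a lower bound on $d$ independent of the nuclear charges is due to Goto \cite{Goto2}.

Our basic tool is a pointwise estimate which does not require the positions of the nuclei to be optimal. We denote the total charge distribution and its potential by
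$$
\nu=\sum_kz_k\delta_{R_k}-\rho,\qquad \varphi=\nu*|x|^{-1}.
$$

\begin{theorem}[Potential estimate]\label{thm:pot}
Let $\gamma$ minimize $\cE(\cdot,R)$ for some fixed $N$ and $R$. Then, with universal constants $C,c>0$,
\begin{gather}
\varphi\le\mu+C(1+\delta^{-4}),\qquad \rho\le C(1+\delta^{-6}),\label{eq:upper}\\
\varphi\ge-C,\qquad \rho\le C(\varphi+C)^{3/2},\label{eq:lower}\\
\varphi(x)+C\ge c\min\big\{z_k|x-R_k|^{-1},\,|x-R_k|^{-4}\big\}\quad\text{for all }k.\label{eq:pole}
\end{gather}
\end{theorem}

Let us describe the proof of Theorem \ref{thm:main}. We use the averaging over cutting planes of Frank, Killip and Nam \cite{FKN}, with smooth cut-offs as in \cite{FNV}. The measure of the planes separating two points is proportional to their distance, and this cancels the Coulomb kernel. We apply the cancellation to the signed distribution $\nu$, for which it produces $(Z-N)^2$.

A plane through an atomic core has a cost which grows with the nuclear charge, so the planes must be bent around the cores. This causes two difficulties. First, the bending may polarize the cut, and the resulting error could be of order $K^{4/3}$. We avoid this by collapsing each core onto its center of charge. Second, there has to be room between the cores, and this is the content of Theorem \ref{thm:bond}. We prove it by blowing up to a Thomas-Fermi system, which may be charged and may have infinitely many nuclei of infinite charge. For such systems we prove a version of Teller's no-binding theorem \cite{Teller,LS} by removing one nucleus together with the electrons on its field lines. The idea of cutting along a surface without electric flux goes back to Bal\`azs \cite{Balazs}.

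\subsection*{Organization} Section \ref{sec:semi} contains local semiclassical estimates, and Theorem \ref{thm:pot} is deduced from them in Section \ref{sec:pot}. The two splitting arguments are given in Sections \ref{sec:field} and \ref{sec:planes}. Theorems \ref{thm:bond} and \ref{thm:main} are proved in Section \ref{sec:proof}.

\subsection*{Notations} The letters $C,c$ stand for positive constants, universal unless stated otherwise. Balls $B(x,r)$ are open. A \emph{Coulomb potential of mass $a$} is a function $\sigma*|x|^{-1}$, where $\sigma\ge0$ is a measure of total mass $a$. We write $\D(f)=\frac12\iint f(x)f(y)|x-y|^{-1}\d x\d y$.

\section{Semiclassical estimates}\label{sec:semi}

In this section and the next, $\gamma$ minimizes $\cE(\cdot,R)$ for fixed $N$ and $R$. Since $\rho\in L^1\cap L^3$, the operator $H=-\Delta-\varphi+e'(\rho)$ is self-adjoint on $H^2(\R^3)$ and has essential spectrum $[0,\infty)$. The minimizer also minimizes the linear functional $\gamma'\mapsto\Tr H\gamma'$ under the same constraints, see \cite{AC}. Hence there is $\mu\ge0$ such that, with $\psi=\varphi-\mu$ and $W=\psi-e'(\rho)$,
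\begin{equation}\label{eq:EL}
2\,\1(-\Delta-W<0)\le\gamma\le2\,\1(-\Delta-W\le0).
\end{equation}
In particular $\gamma^{1/2}$ is bounded from $L^2$ to $H^2$. Thus $\rho$ is bounded and continuous, and $\varphi$ vanishes at infinity. Expanding $\gamma$ in eigenfunctions of $H$, we find that
\begin{equation}\label{eq:sub}
\Delta\rho\ge-2W\rho,\qquad \Tr\big[(-\Delta-W)\xi\gamma\xi\big]\le\int\rho|\nabla\xi|^2
\end{equation}
for all real $\xi\in C_c^\infty(\R^3)$. Differential inequalities are understood in the sense of distributions.

\begin{lemma}\label{lem:rho}
Let $0<r\le1$ and $M\ge0$, and let $V$ be a Coulomb potential of mass at most $1/r$. If $\psi\le V+M$ on $B(x,r)$, then $\rho(x)\le C(M^{3/2}+r^{-3})$.
\end{lemma}

\begin{proof}
After decreasing $r$ we may assume that $M\le r^{-2}$. Let $y$ maximize $(r-|y-x|)^3\rho(y)$ on $\overline{B(x,r)}$. We may assume that the maximum is positive. Put $s=r-|y-x|$ and $t=\min\{s/2,\rho(y)^{-1/6}\}$. On $B(y,t)$ we have $\rho\le8\rho(y)$, and hence $W\le V+Ct^{-2}$. It follows that
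$$
\|W_+\|_{L^{5/2}(B(y,t))}\le Ct^{-4/5}.
$$

We now add a variable, as in \cite{JL}. Let $v$ be a normalized function in the range of $\1(-\Delta-W\le0)$. Then $U(\tau,\cdot)=\cos(\tau\sqrt{\Delta+W})v$ solves $(\partial_\tau^2+\Delta+W)U=0$ in $\R^4$, and $\|U(\tau,\cdot)\|_{L^2}\le1$. By Kato's inequality $|U|$ is a subsolution for the potential $W_+$. Since $5/2>4/2$, the local boundedness theorem for subsolutions \cite[Theorem 4.1]{HL} gives $|v(y)|^2\le Ct^{-3}$. Taking the supremum over $v$ and using \eqref{eq:EL}, we obtain
$$\rho(y)\le Ct^{-3}\le C(s^{-3}+\rho(y)^{1/2}).$$
Therefore $r^3\rho(x)\le s^3\rho(y)\le C$.
\end{proof}

In statements about sequences of minimizers, all of $K,z_k,R,N$ may vary along the sequence. We usually suppress the index $n$.

\begin{lemma}[Thomas-Fermi limit]\label{lem:TF}
Consider a sequence of minimizers, points $x_n$, numbers $\ell=\ell_n\to0$ and a fixed ball $B$. Let $V$ be the potential of a set of nuclei which has total charge at most $1/\ell$ and contains all nuclei in $x_n+\ell B$. Put
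$$
\psi_n(y)=\ell^4(\psi-V)(x_n+\ell y),\qquad\rho_n(y)=\ell^6\rho(x_n+\ell y).
$$
Assume that the $\psi_n$ are uniformly bounded above on $B$ and uniformly bounded below at its center. Then $\rho_n$ is locally bounded in $B$. Along a subsequence, $\psi_n\to\psi_\infty$ in $C^1_{\rm loc}(B)$ and $\rho_n\rightharpoonup\rho_\infty$, where
$$
\Delta\psi_\infty=4\pi\rho_\infty,\qquad\rho_\infty=(3\pi^2)^{-1}[\psi_\infty]_+^{3/2}.
$$
\end{lemma}

\begin{proof}
The local bound on $\rho_n$ follows from Lemma \ref{lem:rho}. Since $\Delta\psi_n=4\pi\rho_n$, Harnack's inequality and interior estimates give the compactness. It remains to identify $\rho_\infty$.

Fix $y\in B$ and rescale by the factor $\ell^2$ around $x_n+\ell y$. Then $\ell^4(-\Delta-W)$ becomes $-\Delta-W_n$, and $\gamma$ becomes an operator $\gamma_n$ with density $\rho_n(y+\ell\,\cdot)$. The contribution of $V$ to $W_n$ is a Coulomb potential of mass at most $\ell$, and that of $e'(\rho)$ is locally $O(\ell^2)$. Hence $W_n\to\psi_\infty(y)$ in $L^2_{\rm loc}$, which implies strong resolvent convergence. The limiting operator has no eigenvalues, so \eqref{eq:EL} shows that $\gamma_n$ converges weakly to $2\,\1(-\Delta\le\psi_\infty(y))$.

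Let $\xi\in C_c^\infty$ with $\int\xi^2=1$. By \eqref{eq:sub}, $\Tr(-\Delta\xi\gamma_n\xi)$ is bounded. Since the Dirichlet Laplacian on a ball has compact resolvent, the trace of $\xi\gamma_n\xi$ converges to the trace of its weak limit. This means that
$$
\int\xi(x)^2\rho_n(y+\ell x)\d x\to(3\pi^2)^{-1}[\psi_\infty(y)]_+^{3/2}.
$$
As $y$ was arbitrary, the claim follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:KO}
Let $0<r\le1$. Assume that the nuclei in $B(x,r)$ have total charge at most $1/r$, and let $V$ be their potential. Then $\psi-V\le Cr^{-4}$ and $\rho\le Cr^{-6}$ on $B(x,r/2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rho}, it suffices to bound
$$\Theta=\sup_{y\in B(x,r)}(r-|y-x|)^4(\psi-V)(y).$$
Suppose that $\Theta\to\infty$ along a sequence. Let $y$ be a maximum point, $s=r-|y-x|$ and $\ell=s\Theta^{-1/4}$. Then $\psi-V$ equals $\ell^{-4}$ at $y$ and is at most $16\ell^{-4}$ on $B(y,s/2)$. Since $s/\ell\to\infty$, Lemma \ref{lem:TF} yields a solution of $\Delta\psi_\infty=\frac4{3\pi}[\psi_\infty]_+^{3/2}$ on all of $\R^3$ with $\psi_\infty(0)=1$. By the Keller-Osserman theorem \cite{Keller}, entire solutions of this equation are nonpositive. This is a contradiction.
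\end{proof}

\section{Potential estimate}\label{sec:pot}

The lower bounds rest on the following comparison principle.

\begin{lemma}\label{lem:comp}
Let $w=\varphi+m\ge0$ for some constant $m$. Let $V=\sum_ka_k|\cdot-R_k|^{-1}$, where $0\le a_k\le z_k$ and $a_k=0$ unless $|R_k-x|\le r/2$. Put $a=\sum_ka_k$. If $\rho\le\Lambda V^{3/2}$ on $B(x,r)\cap\{w<V\}$, then
$$
w\ge V-2a/r-C\Lambda a^{3/2}r^{1/2}\qquad\text{on }B(x,r).
$$
\end{lemma}

\begin{proof}
Let $P=\Lambda(V^{3/2}\1_{B(x,r)})*|\cdot|^{-1}$. By Jensen's inequality, $P\le C\Lambda a^{3/2}r^{1/2}$. The function $f=w-V+2a/r+P$ is nonnegative on $\partial B(x,r)$. On the set $B(x,r)\cap\{f<0\}$ we have $w<V$, and hence $-\Delta f\ge4\pi(\Lambda V^{3/2}-\rho)\ge0$. By the minimum principle this set is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
The bounds \eqref{eq:upper} are Lemma \ref{lem:KO} with $r=\min\{1,\delta(x)\}$. For the other bounds, let
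$$
m=-\inf\varphi\ge0,\qquad w=\varphi+m.
$$
Note that $w\ge\max\{\psi,0\}$. Let $s(x)$ be the supremum of all $r\le1$ for which the nuclei in $B(x,r)$ have total charge at most $1/r$. Then $\inf s>0$.

\medskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{eq:step1}
\rho\le C(w^{3/2}+s^{-3}).
\end{equation}
Fix $x$ with $w(x)<\infty$ and let $r=\min\{s(x),w(x)^{-1/2}\}$. Let $V$ be the potential of the nuclei in $B(x,r)$, and put $M(t)=\sup_{B(x,t)}[w-V]_+$. For $t\le r/2$, the function $w-V$ is subharmonic in $B(x,t)$, so it lies below the Poisson integral of $w\ge0$. Since $\Delta w\le4\pi\rho$, the mean of $w$ over $\partial B(x,t)$ is at most $w(x)+Ct^2\sup_{B(x,t)}\rho$. Therefore, for $t'<t$,
\begin{equation}\label{eq:harnack}
M(t')\le C\Big(\frac t{t-t'}\Big)^2\Big(r^{-2}+t^2\sup_{B(x,t)}\rho\Big).
\end{equation}
Together with Lemma \ref{lem:KO}, this gives $M(r/4)\le Cr^{-4}$.

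Let $r_1=\theta r$ with a small universal $\theta\le1/4$, and let $Y(t)=r_1^4M(tr_1)$. Then $Y(1)\le C\theta^4$. Estimating $\rho$ in \eqref{eq:harnack} by Lemma \ref{lem:rho}, we obtain
\begin{equation}\label{eq:iter}
Y(t')\le C(t-t')^{-5}\big(r_1^2+Y(t)^{3/2}\big),\qquad0<t'<t\le1.
\end{equation}
Suppose that $Y(1/2)\ge r_1^{4/3}$. Then the numbers $Y_j=Y(\frac12+2^{-j-1})$ satisfy $Y_{j+1}\le C32^jY_j^{3/2}$. If $\theta$ is small enough, this forces $Y_j\to0$, which is absurd. Thus $Y(1/2)<r_1^{4/3}$, and \eqref{eq:iter} gives $Y(1/4)\le Cr_1^2$. In other words, $\psi\le V+Cr^{-2}$ on $B(x,r_1/4)$. Now \eqref{eq:step1} follows from Lemma \ref{lem:rho}.

\medskip\noindent{\bf Step 2.} We claim that $w\ge s^{-2}/4$ wherever $s\le s_0$, for a small universal $s_0<1$. If not, choose a point $x$ where this fails and where $s_1=s(x)$ is at most twice the infimum of $s$ over all such points. The claim holds at all points with $s<s_1/2$. Hence \eqref{eq:step1} gives
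$$\rho\le C(w^{3/2}+s_1^{-3})\qquad\text{on }\R^3.$$
The closed ball $\overline{B(x,s_1)}$ contains nuclear charge at least $1/s_1$. Let $V$ be the potential of a portion of this charge with mass exactly $a=1/s_1$. Then $V(x)\ge s_1^{-2}$, and $V\ge s_1^{-2}/5$ on $B(x,4s_1)$. Lemma \ref{lem:comp} with $r=4s_1$ and a universal $\Lambda$ gives $w(x)\ge s_1^{-2}/2-Cs_1^{-1}$. This is a contradiction if $s_0$ is small. We conclude that
\begin{equation}\label{eq:step2}
\rho\le C(1+w)^{3/2}.
\end{equation}

\medskip\noindent{\bf Step 3.} We bound $m$. If $m>1$, then $\Omega=\{w<1\}$ is a nonempty bounded open set whose closure contains no nucleus. On $\overline\Omega$ we have $\rho\le C_1$ by \eqref{eq:step2}, and hence $W\le C-m$. By \eqref{eq:sub},
$$
\Delta\Big(w-\frac\rho{2C_1}\Big)\le\Big(4\pi-\frac{m-C}{C_1}\Big)\rho\qquad\text{in }\Omega.
$$
If $m$ exceeds a universal constant, then $w-\rho/(2C_1)$ is superharmonic in $\Omega$ and at least $1/2$ on $\partial\Omega$. This contradicts $\inf w=0$. Hence $m\le C$, and \eqref{eq:lower} follows from \eqref{eq:step2}.

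\medskip\noindent{\bf Step 4.} Apply Lemma \ref{lem:comp} to $\varphi+C$ on the ball $B(R_k,r)$ with $r=4|x-R_k|$. Use the single charge $a=\min\{z_k,\eps r^{-3}\}$ at $R_k$. This gives $\varphi(x)+C\ge(2-C\sqrt\eps)a/r$, which is \eqref{eq:pole} for small $\eps$.
\end{proof}

\section{Splitting along field lines}\label{sec:field}

From now on $(\gamma,R)$ is a stable molecule with $K\ge2$. We call $\chi:\R^3\to[0,1]$ a \emph{cut-off} if $\sqrt\chi$ and $\sqrt{1-\chi}$ are Lipschitz. For $J\subset\{1,\dots,K\}$, let
$$
\nu_1=\sum_{k\in J}z_k\delta_{R_k}-\chi\rho,\qquad \nu_2=\nu-\nu_1,\qquad I=\iint\frac{\d\nu_1(x)\d\nu_2(y)}{|x-y|}.
$$

\begin{lemma}[Binding inequality]\label{lem:bind}
For every $J$ and every cut-off $\chi$,
\begin{equation}\label{eq:bind}
I\le\int\rho\big(|\nabla\sqrt\chi|^2+|\nabla\sqrt{1-\chi}|^2\big)+C\int_{0<\chi<1}\rho^{4/3}.
\end{equation}
In particular, for every $k$,
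\begin{equation}\label{eq:bare}
\lim_{x\to R_k}\big(\varphi(x)-z_k|x-R_k|^{-1}\big)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Assign $\sqrt\chi\gamma\sqrt\chi$ to the nuclei in $J$ and $\sqrt{1-\chi}\gamma\sqrt{1-\chi}$ to the others. Approximate both operators by compactly supported admissible ones with the same traces, and move the two systems apart. This shows that $\cE(\gamma,R)$ is at most the sum of their energies. The IMS formula and the bound $|e(t)|\le Ct^{4/3}$ give \eqref{eq:bind}. The choice $J=\{k\}$, $\chi=0$ gives \eqref{eq:bare}.
\end{proof}

The interaction $I$ does not see the interior of the cores. To make this precise, suppose that $\nu_1=\chi\nu$. Let $\eta\in C_c^\infty$ be supported in the union of the interiors of $\{\chi=0\}$ and $\{\chi=1\}$, and put
$$
\tilde\varphi=(1-\eta)\varphi,\qquad\tilde\nu=-\Delta\tilde\varphi/(4\pi).
$$
The potential of $\chi(\nu-\tilde\nu)$ is $\chi\eta\varphi$, which vanishes near the support of $1-\chi$. The same is true with $\chi$ and $1-\chi$ interchanged. Hence
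\begin{equation}\label{eq:pseudo}
I=\iint\frac{\chi(x)(1-\chi(y))}{|x-y|}\d\tilde\nu(x)\d\tilde\nu(y)=\int\tilde\varphi\chi\d\tilde\nu-2\D(\chi\tilde\nu).
\end{equation}
We use this only when $\chi\tilde\nu$ is a bounded integrable function.

\begin{lemma}\label{lem:pair}
If $|R_1-R_2|=d$ is smaller than a universal constant, then $\min\{z_1,z_2\}\ge cd^{-3}$.
\end{lemma}

\begin{proof}
Assume that $z_1\le z_2$. Apply Lemma \ref{lem:comp} to $\varphi+C$ on $B(R_1,8d)$, with $a_1=a_2=z_1$ and no other charges. By \eqref{eq:bare},
$$C\ge\frac{z_1}{2d}-Cz_1^{3/2}d^{1/2}.$$
Since $z_1\ge1$, the claim follows.
\end{proof}

Now consider a sequence of stable molecules with $R_1=0$, and numbers $\ell\to0$ such that
$$d\ge\ell,\qquad\mu\le\ell^{-4}.$$
Let $\varphi_n=\ell^4\varphi(\ell\,\cdot)$ and $\rho_n=\ell^6\rho(\ell\,\cdot)$. Along a subsequence, $\ell^4\mu\to\mu_\infty\in[0,1]$, and the points $R_k/\ell$ converge locally to a $1$-separated set $S\ni0$. We may also assume that the rescaled charges $\ell^3z_k$ converge to numbers $z(p)\in[0,\infty]$, $p\in S$. By Theorem \ref{thm:pot} and Lemma \ref{lem:TF}, we may further assume that, locally in $\R^3\setminus S$, we have $\varphi_n\to\Phi\ge0$ in $C^1$ and $\rho_n\rightharpoonup\varrho$, where
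\begin{equation}\label{eq:TF}
\Delta\Phi=4\pi\varrho,\qquad\varrho=(3\pi^2)^{-1}[\Phi-\mu_\infty]_+^{3/2}.
\end{equation}
Moreover $\Phi\le1+C\operatorname{dist}(\cdot,S)^{-4}$.

Let $S^*=\{p\in S:z(p)>0\}$. By \eqref{eq:pole}, $\Phi\to\infty$ at every point of $S^*$. Suppose that $z(p)<\infty$, and subtract from $\varphi_n$ the potential of the nucleus converging to $p$. The remainder is subharmonic near $p$, hence uniformly bounded above. By \eqref{eq:lower}, its Laplacian is then bounded in $L^{7/4}$, so the remainder converges uniformly near $p$. Thus $\Phi-z(p)|\cdot-p|^{-1}$ is bounded near $p$. In particular, \eqref{eq:TF} holds on $\R^3\setminus S^*$, and $\Phi$ is $C^3$ there.

\begin{lemma}[No binding]\label{lem:teller}
If $z(0)>0$, then $S^*=\{0\}$ and $\Phi$ is radial. Moreover $\Phi'(r)<0$ for all $r>0$, and $\Phi(r)\le C/r$ for $r\ge1$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Choose $T>\mu_\infty+\max_{|x|=1/4}\Phi$ which is a regular value of $\Phi$, and let $B=\{|x|<1/4:\Phi(x)>T\}$, including the origin. Let $\eta\in C_c^\infty(B)$ be radial and equal to $1$ near the origin. Put $\tilde\Phi=(1-\eta)\Phi$ and
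$$
\nu_\chi=-\frac{\chi\Delta\tilde\Phi}{4\pi},\qquad\cI(\chi)=\int\tilde\Phi\nu_\chi-2\D(\nu_\chi).
$$
Let $\chi$ be a compactly supported cut-off which equals $1$ near $\supp\eta$ and vanishes near $S\setminus\{0\}$. Apply \eqref{eq:bind} and \eqref{eq:pseudo} with $J=\{1\}$ and the cut-off $\chi(\cdot/\ell)$. After multiplication by $\ell^7$, the left side of \eqref{eq:bind} converges to $\cI(\chi)$ and the right side is $O(\ell^2)$. Hence
\begin{equation}\label{eq:Ineg}
\cI(\chi)\le0.
\end{equation}
This extends to $\chi=\1_A$ whenever $A\supset B$ is measurable, $\Phi$ is bounded on $A\setminus B$ and $\int_{A\setminus B}\varrho<\infty$. Indeed, intersect $A$ with a large ball, remove small balls around $S\setminus\{0\}$, and replace the indicator function $f$ of the resulting set by $\sin^2(\frac\pi2f*j)$ with a mollifier $j$. The corresponding functions $\nu_\chi$ converge boundedly in $L^1$.

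\medskip\noindent{\bf Step 2.} Let $X_t$ be the flow of $-\nabla\Phi$. Along an orbit $\Phi$ decreases and $\int|\dot X_t|^2\d t$ is bounded by the initial value of $\Phi$. Hence orbits neither reach $S^*$ nor escape in finite time. Define
$$
A_t=B\cup\bigcup_{0\le s<t}X_s(\partial B),\qquad A=\bigcup_{t>0}A_t.
$$
The set $A_t$ is bounded, with $C^1$ boundary $X_t(\partial B)$, and its outer normal $n$ satisfies $n\cdot\nabla\Phi<0$. Since $\Phi\ge0$, the divergence theorem gives
$$
\int_{A_t}\Delta\tilde\Phi\le0,\qquad\int_{A_t}\big(\tilde\Phi\Delta\tilde\Phi+|\nabla\tilde\Phi|^2\big)\le0.
$$
Outside $B$ both integrands are nonnegative. Letting $t\to\infty$, we find that $\int_{A\setminus B}\varrho<\infty$, that $E=\1_A\nabla\tilde\Phi\in L^2$, and that
$$
\int\tilde\Phi\,\nu_{\1_A}\ge\frac1{4\pi}\int|E|^2.
$$
Since $\Phi\le T$ on $A\setminus B$, the inequality \eqref{eq:Ineg} applies to $\1_A$.

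For $\xi\in C_c^\infty(\R^3)$ we have
$$
\int_{A_t}\operatorname{div}(\xi\nabla\tilde\Phi)=\int_{\partial A_t}\xi\,n\cdot\nabla\Phi=-\frac{\rm d}{{\rm d}t}\int_{A_t}\xi.
$$
The left side converges as $t\to\infty$, and $\int_{A_t}\xi$ is bounded, so the limit is zero. This means that $-\operatorname{div}E=4\pi\nu_{\1_A}$. Let $U=\nu_{\1_A}*|x|^{-1}\in C^1(\R^3)$. Then $\nabla U$ is the orthogonal projection of $E$ onto the gradient fields, and $8\pi\D(\nu_{\1_A})=\int|\nabla U|^2$. Consequently
$$
0\ge4\pi\,\cI(\1_A)\ge\int|E|^2-\int|\nabla U|^2=\int|E-\nabla U|^2.
$$
Thus $\1_A\nabla\Phi$ agrees almost everywhere with a continuous function on $\R^3\setminus\{0\}$.

\medskip\noindent{\bf Step 3.} Fix a unit vector $\omega$ and let $f=(\omega\times x)\cdot\nabla\Phi$. By \eqref{eq:TF},
$$
\Delta f=Pf\quad\text{on }\R^3\setminus S^*,\qquad P=\frac2\pi[\Phi-\mu_\infty]_+^{1/2}.
$$
We claim that $f$ is bounded near $0$. If $z(0)<\infty$, this follows from the interior gradient estimate for the bounded function $\Phi-z(0)/|x|$, whose Laplacian is $O(|x|^{-3/2})$.

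If $z(0)=\infty$, then $\Psi=\Phi-\mu_\infty$ is comparable to $|x|^{-4}$ near $0$, by \eqref{eq:upper} and \eqref{eq:pole}. The gradient estimate gives $|f|\le C\Psi$ and $|\nabla\Psi|^2\le C\Psi^{5/2}$ there. Hence, for small $\eps>0$,
$$
\Delta\Psi^{1+\eps}=(1+\eps)\Big(\frac4{3\pi}\Psi^{1/2}+\eps\frac{|\nabla\Psi|^2}{\Psi^2}\Big)\Psi^{1+\eps}\le P\,\Psi^{1+\eps}
$$
on a small punctured ball. By the maximum principle, $|f|$ is bounded there by $t\Psi^{1+\eps}$ plus its maximum on the boundary sphere, for every $t>0$. This proves the claim.

Let $f_A$ be the continuous representative of $\1_Af$ on $\R^3\setminus\{0\}$. On the open set $\{f_A\ne0\}$ it equals $f$, so $|f_A|$ is subharmonic on $\R^3\setminus\{0\}$. The mean value inequality on $B(x,|x|/2)$ gives $|f_A(x)|^2\le C|x|^{-1}\int|E|^2$ for large $|x|$. Since $f_A$ is also bounded near $0$, the maximum principle shows that $f_A=0$.

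Thus $f=0$ on $B\setminus\{0\}$. The potential $P$ is locally bounded on the connected set $\R^3\setminus S^*$, so $f\equiv0$ by unique continuation \cite[Theorem XIII.63]{RS}. As $\omega$ was arbitrary, $\Phi$ is radial. In particular $S^*=\{0\}$.

\medskip\noindent{\bf Step 4.} The function $\Phi$ is bounded for $r\ge1$, because every sphere of radius $r\ge1$ contains a point at distance at least $1/2$ from $S$. The function $q(r)=-r^2\Phi'(r)$ is positive near $0$ and nonincreasing, and it is locally constant where $\Phi<\mu_\infty$. Suppose that it has a first zero $r_0$. Then $\Phi(r_0)\ge\mu_\infty$. Equality would give $\Phi\equiv\mu_\infty$ by uniqueness for the radial equation, while strict inequality would make $\Phi$ unbounded. Hence $q>0$.

By Newton's theorem and \eqref{eq:Ineg}, for $r\ge1$,
$$
0\ge\cI(\1_{B(0,r)})=q(r)\big(\Phi(r)-q(r)/r\big).
$$
Finally, $q(r)\le q(1/2)\le\Phi(1/4)\le C$.
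\end{proof}

\section{Splitting by half-spaces}\label{sec:planes}

In this section the constants may also depend on a number $d_0\in(0,1]$.

\begin{lemma}\label{lem:planes}
If a stable molecule satisfies $d\ge d_0$ and $\mu\le d_0^{-4}$, then $|Z-N|\le C\sqrt K$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We first smooth out the cores and locate their centers of charge. The function $q_k(s)=\nu(B(R_k,s))$ is nonincreasing for $s\le d_0/2$. If $\bar\varphi(s)$ denotes the mean of $\varphi$ over $\partial B(R_k,s)$, then by \eqref{eq:upper} and \eqref{eq:pole},
$$
\frac{[q_k(s)]_+}s\ge\int_s^{d_0/2}\frac{q_k(t)}{t^2}\d t=\bar\varphi(s)-\bar\varphi(d_0/2)\ge\frac cs-C.
$$
Hence we can fix $r\le d_0/8$ such that $q_k(s)\ge c$ for all $k$ and all $s\le3r$.

Choose smooth radially nonincreasing functions $\eta,\alpha,\zeta$ with values in $[0,1]$. They equal $1$ on the balls of radius $r/2$, $r$, $2r$, and are supported in the balls of radius $r$, $2r$, $3r$, respectively. We take $\alpha$ to be a cut-off. An index $k$ denotes translation to $R_k$. Put
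$$
\tilde\varphi=\Big(1-\sum_k\eta_k\Big)\varphi,\qquad\tilde\nu=-\Delta\tilde\varphi/(4\pi).
$$
By Theorem \ref{thm:pot} and interior gradient estimates, $|\tilde\varphi|+|\tilde\nu|\le C$. Moreover $\int\tilde\nu=Z-N$, and $\tilde\nu=-\rho$ on $\{\delta\ge r\}$. It follows that
\begin{equation}\label{eq:L1}
\int|\tilde\nu|\le CM,\qquad M:=K+|Z-N|.
\end{equation}

Since $\int\zeta_k\tilde\nu=\int\zeta_k\d\nu\ge c$, the point $p_k=\int x\zeta_k\tilde\nu\big/\int\zeta_k\tilde\nu$ lies within distance $C$ of $R_k$. Define
$$
\tau(x)=\sum_k\zeta_k(x)(p_k-x),\qquad Y(x)=x+\tau(x).
$$
Then $|\tau|+|\nabla\tau|\le C$, the map $Y$ is equal to $p_k$ on $B(R_k,2r)$, and
\begin{equation}\label{eq:dipole}
\int_{B(R_k,3r)}\tau\,\tilde\nu=0\qquad\text{for every }k.
\end{equation}

\medskip\noindent{\bf Step 2.} Let $g:\R\to[0,1]$ be nondecreasing, with $g=0$ on $(-\infty,-1]$, $g=1$ on $[1,\infty)$, and $\sqrt g,\sqrt{1-g}$ Lipschitz. For $\omega\in\mathbb S^2$ and $t\in\R$, put
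$$
\chi_0(x)=g(\omega\cdot Y(x)-t),\qquad g_k=g(\omega\cdot p_k-t).
$$
A nucleus cannot be divided, so we assign it at random. Let $b_k\in\{0,1\}$ be independent random variables with means $g_k$, and let
$$
J=\{k:b_k=1\},\qquad\chi=\chi_0+\sum_k\alpha_k(b_k-g_k).
$$
On $B(R_k,2r)$ we have $\chi=(1-\alpha_k)g_k+\alpha_kb_k$. Hence $\chi=b_k$ on $B(R_k,r)$, and $\sqrt\chi,\sqrt{1-\chi}$ have Lipschitz constants at most $C$. Almost surely, $\{0<\chi<1\}$ is contained in
$$
\Sigma=\{x:\delta(x)\ge r,\ |\omega\cdot Y(x)-t|<1\}.
$$
Taking the expectation in \eqref{eq:bind} and using \eqref{eq:pseudo}, we obtain
$$
\iint\frac{\chi_0(x)(1-\chi_0(y))}{|x-y|}\tilde\nu(x)\tilde\nu(y)\d x\d y\le C\int_\Sigma\rho+2\sum_kg_k(1-g_k)\D(\alpha_k\tilde\nu).
$$
We integrate over $t\in\R$ and average over $\omega$. By \eqref{eq:L1},
\begin{equation}\label{eq:avg}
\iint\frac{h(Y(x)-Y(y))}{|x-y|}\tilde\nu(x)\tilde\nu(y)\d x\d y\le CM,
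\end{equation}
where
$$
h(v)=\int_{\mathbb S^2}\int_\R g(\omega\cdot v+t)(1-g(t))\d t\,\frac{{\rm d}\omega}{4\pi}.
$$
Fubini's theorem applies because $0\le h(v)\le|v|+2$ and $\tilde\nu\in L^1\cap L^\infty$.

The inner integral in the definition of $h$ is the expectation of $[\omega\cdot v+X]_+$. Here $X\in[-2,2]$ is the difference of two independent variables with distribution function $g$. If $\kappa$ is the variance of $X$, then
\begin{equation}\label{eq:h}
h(v)=\frac{|v|}4+\frac\kappa{4|v|}\qquad\text{for }|v|\ge2.
\end{equation}

\medskip\noindent{\bf Step 3.} We show that the left side of \eqref{eq:avg} equals $(Z-N)^2/4+O(M)$. Let $L=4(1+\|\tau\|_\infty)$. Let $\theta$ be smooth, with $\theta(v)=0$ for $|v|\le L$ and $\theta(v)=1$ for $|v|\ge2L$. Define
$$
F(v,a)=\theta(v)\Big(\frac{h(v+a)}{|v|}-\frac14\Big),\qquad|a|\le2\|\tau\|_\infty.
$$
The kernel in \eqref{eq:avg} is $\frac14+F(x-y,\tau(x)-\tau(y))$, up to a term bounded by $C|x-y|^{-1}\1(|x-y|\le2L)$. That term contributes $O(M)$, and the constant contributes $(Z-N)^2/4$.

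Write $\langle v\rangle=1+|v|$. By \eqref{eq:h}, each derivative of $F$, in $v$ or in $a$, gains a factor $\langle v\rangle^{-1}$. We decompose
$$
F(v,a-b)=F(v,0)+a\cdot F_1(v,a)-b\cdot F_1(v,-b)-a\cdot F_2(v,a,b)\,b,
$$
where
$$
F_1(v,a)=\int_0^1\nabla_aF(v,sa)\d s,\qquad F_2(v,a,b)=\int_0^1\!\!\int_0^1\nabla_a^2F(v,sa-s'b)\d s\d s'.
$$
We will use that every smooth function $f$ which vanishes at infinity and has $\Delta f\in L^1$ satisfies
\begin{equation}\label{eq:screen}
\Big|\int f\tilde\nu\Big|=\frac1{4\pi}\Big|\int\tilde\varphi\,\Delta f\Big|\le C\|\Delta f\|_{L^1}.
\end{equation}

The first term is $F(v,0)=\kappa\theta(v)/(4|v|^2)$. Its Laplacian is integrable, so it contributes $O(M)$ by \eqref{eq:screen} and \eqref{eq:L1}.

The second term contributes $\sum_k\int f_k\tilde\nu$, where
$$
f_k(y)=\int_{B(R_k,3r)}\tau(x)\cdot F_1(x-y,\tau(x))\,\tilde\nu(x)\d x.
$$
By \eqref{eq:dipole}, we may subtract from $F_1$ its value at $x=R_k$. This gives $|\nabla^jf_k(y)|\le C\langle y-R_k\rangle^{-2-j}$ for $j\le2$. By \eqref{eq:screen} the contribution is $O(K)$. The third term is treated in the same way, with $x$ and $y$ interchanged.

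For the last term, let $x\in B(R_k,3r)$ and $y\in B(R_l,3r)$. The mixed derivatives $\nabla_x\nabla_y$ of $F_2(x-y,\tau(x),\tau(y))$ are $O(\langle R_k-R_l\rangle^{-4})$. Using \eqref{eq:dipole} in both variables, we bound the contribution by
$$C\sum_{k,l}\langle R_k-R_l\rangle^{-4}\le CK,$$
where we used $d\ge d_0$.

Thus \eqref{eq:avg} gives $(Z-N)^2\le C(K+|Z-N|)$, and the lemma follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:bond}]
Suppose that there is a sequence of stable molecules with $K\ge2$ and
$$\ell:=\min\{d,\mu^{-1/4}\}\to0.$$
If $d/\ell$ stays bounded along a subsequence, we blow up around one nucleus of a closest pair. By Lemma \ref{lem:pair}, both nuclei of the pair give points of $S^*$, which contradicts Lemma \ref{lem:teller}. Hence
$$
d/\ell\to\infty,\qquad\mu=\ell^{-4}\to\infty.
$$
Every blow-up limit, around any choice of nuclei, therefore has $S=\{0\}$ and $\mu_\infty=1$. We will show that the molecule consists of small positive ions, and that these repel each other. In the rest of the proof, constants may depend on the sequence, and $n$ is large.

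\medskip\noindent{\bf Step 1.} If a blow-up limit has $z(0)>0$, then $\Phi\le C/|x|$ for $|x|\ge1$ by Lemma \ref{lem:teller}. If $z(0)=0$, then $\Phi(0)=0$ by \eqref{eq:bare}. Since $\Phi\ge0$ is harmonic on $\{\Phi<1\}$, we get $\Phi\equiv0$ in this case.

Hence there is a universal $L\ge1$ such that $\Phi\le1/4$ on $\{|x|=L\}$ for every limit. It follows that $\varphi\le\mu/2$ on all the spheres $\partial B(R_k,L\ell)$. By the maximum principle,
\begin{equation}\label{eq:half}
\varphi\le\mu/2\qquad\text{on }\{\delta\ge L\ell\}.
\end{equation}
On this set $\rho\le C\mu^{3/2}$ and $W\le-\mu/4$, so $\Delta\rho\ge\mu\rho/2$ by \eqref{eq:sub}. The mean value inequality on $B(x,\delta(x)/2)$ shows that $\rho'=\rho\,\1(\delta\ge2L\ell)$ satisfies
\begin{equation}\label{eq:tail}
\rho'(x)\le\sum_k\beta(x-R_k),\qquad\beta(x)=C\mu^{3/2}e^{-c\sqrt\mu|x|}\,\1(|x|\ge2L\ell).
\end{equation}
On the ball $B(R_k,d/2)$ the $k$-th term alone suffices. Since $\sqrt\mu\,\ell=\mu^{1/4}$, both $\sup\beta$ and $\int\beta$ tend to zero faster than any power of $1/\mu$.

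\medskip\noindent{\bf Step 2.} Let $B_k=B(R_k,2L\ell)$ and $q_k=\nu(B_k)$. We claim that $q_k\ge1/2$, and that outside $B_k$ the potential of $\1_{B_k}\nu$ equals that of a signed measure $\sigma_k$ on $B_k$ with total variation at most $Cq_k$. Let $\eps>0$ be a small constant.

Suppose first that $z_k\le\eps\ell^{-3}$. By \eqref{eq:half} and the maximum principle, $\varphi\le z_k|x-R_k|^{-1}+\mu/2$ on $B(R_k,4L\ell)$. By \eqref{eq:lower}, it follows that $W\le2z_k|x-R_k|^{-1}-\mu/4$ there. Use \eqref{eq:sub} with a function $\xi$ which equals $1$ on $B_k$, is supported in $B(R_k,4L\ell)$ and satisfies $|\nabla\xi|\le C/\ell$. The Lieb-Thirring inequality $\Tr[-\Delta-V]_-\le C\int V_+^{5/2}$ \cite{LSe} and \eqref{eq:tail} give
$$
\frac\mu8\int\xi^2\rho\le C\int\Big[\frac{2z_k}{|x|}-\frac\mu8\Big]_+^{5/2}\d x+\int\rho|\nabla\xi|^2\le Cz_k^3\mu^{-1/2}+o(1).
$$
Hence $\int_{B_k}\rho\le(C\eps^2+o(1))z_k\le z_k/2$, and we can take $\sigma_k=\1_{B_k}\nu$.

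Suppose next that $z_k>\eps\ell^{-3}$. Along any sequence of such nuclei, a subsequence of $\ell^3q_k$ converges to $-(2L)^2\Phi'(2L)$, which is positive by Lemma \ref{lem:teller}. Hence $q_k\ge c\ell^{-3}$, uniformly over these nuclei. We take $\sigma_k=-\1_{B_k}\Delta((1-\eta)\varphi)/(4\pi)$, where $\eta\in C_c^\infty(B_k)$ equals $1$ on $B(R_k,L\ell)$ and varies on the scale $\ell$. Its total variation is at most $C\ell^{-3}$ by Theorem \ref{thm:pot}.

\medskip\noindent{\bf Step 3.} Let $R_1=0$ and $|R_2|=d$. We apply Lemma \ref{lem:bind} with $J=\{1\}$ and a cut-off $\chi$ which equals $1$ on $B(0,d/4)$, vanishes outside $B(0,d/2)$ and varies on the scale $d$. By Step 2, $I$ is the interaction between
$$
\sigma_1-\chi\rho'\qquad\text{and}\qquad\sum_{k\ge2}\sigma_k-(1-\chi)\rho'.
$$
Put $v=\sum_{k\ge2}q_k/|R_k|\ge1/(2d)$. The interaction of $\sigma_1$ with $\sum_{k\ge2}\sigma_k$ is $(1+O(\ell/d))\,q_1v$. On $B(0,d/2)$ the potential of $\sum_{k\ge2}\sigma_k$ is $O(v)$, while $\chi\rho'$ has mass $o(1)$. By \eqref{eq:tail} and Newton's theorem, the potential of $(1-\chi)\rho'$ on this ball is at most
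$$
\Big(\frac4d+\sum_{k\ge2}\frac2{|R_k|}\Big)\int\beta=o(v).
$$
Therefore $I=(1+o(1))q_1v\ge c/d$.

On the other hand, the right side of \eqref{eq:bind} is at most
$$
C(1+d^{-2})\int_{|x|\ge d/4}\beta\le C(1+d^{-2})e^{-c\sqrt\mu\,d}=o(1/d),
$$
because $d\ge\mu^{-1/4}$ and $\mu\to\infty$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bond}, every stable molecule with $K\ge2$ satisfies the assumptions of Lemma \ref{lem:planes} with a universal $d_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Anantharaman and E. Canc\`es, Existence of minimizers for Kohn-Sham models in quantum chemistry, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2425--2455.

\bibitem{Balazs} N. L. Bal\`azs, Formation of stable molecules within the statistical theory of atoms, \emph{Phys. Rev.} 156 (1967), 42--47.

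\bibitem{BL} R. Benguria and E. H. Lieb, The most negative ion in the Thomas-Fermi-von Weizs\"acker theory of atoms and molecules, \emph{J. Phys. B} 18 (1985), 1045--1059.

\bibitem{CL} I. Catto and P.-L. Lions, Binding of atoms and stability of molecules in Hartree and Thomas-Fermi type theories, Parts 1--4, \emph{Comm. Partial Differential Equations} 17 (1992) and 18 (1993).

\bibitem{CW} L. Chen and Y. Wu, A complete resolution of the ionization conjecture in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory, arXiv:2610.09997.

\bibitem{FKN} R. L. Frank, R. Killip and P. T. Nam, Nonexistence of large nuclei in the liquid drop model, \emph{Lett. Math. Phys.} 106 (2016), 1033--1036.

\bibitem{FNV} R. L. Frank, P. T. Nam and H. Van Den Bosch, The ionization conjecture in Thomas-Fermi-Dirac-von Weizs\"acker theory, \emph{Comm. Pure Appl. Math.} 71 (2018), 577--614.

\bibitem{Goto1} Y. Goto, The maximal excess charge in reduced Hartree-Fock molecule, \emph{Rev. Math. Phys.} 33 (2021).

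\bibitem{Goto2} Y. Goto, Born-Oppenheimer potential energy surfaces for Kohn-Sham models in the local density approximation, \emph{Ann. Henri Poincar\'e} 23 (2022).

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, AMS, 2011.

\bibitem{JL} D. Jerison and G. Lebeau, Nodal sets of sums of eigenfunctions, in \emph{Harmonic Analysis and Partial Differential Equations}, Univ. Chicago Press, 1999, 223--239.

\bibitem{Keller} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} 10 (1957), 503--510; R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957), 1641--1647.

\bibitem{KS} W. Kohn and L. J. Sham, Self-consistent equations including exchange and correlation effects, \emph{Phys. Rev.} 140 (1965), A1133--A1138.

\bibitem{Lieb} E. H. Lieb, Bound on the maximum negative ionization of atoms and molecules, \emph{Phys. Rev. A} 29 (1984), 3018--3028.

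\bibitem{LSe} E. H. Lieb and R. Seiringer, \emph{The Stability of Matter in Quantum Mechanics}, Cambridge University Press, 2010.

\bibitem{LS} E. H. Lieb and B. Simon, The Thomas-Fermi theory of atoms, molecules and solids, \emph{Adv. Math.} 23 (1977), 22--116.

\bibitem{Naher} U. N\"aher, S. Bj{\o}rnholm, S. Frauendorf, F. Garcias and C. Guet, Fission of metal clusters, \emph{Phys. Rep.} 285 (1997), 245--320.

\bibitem{OAI} OpenAI, Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms, preprint, 2026, github.com/openai/math.

\bibitem{Rayleigh} Lord Rayleigh, On the equilibrium of liquid conducting masses charged with electricity, \emph{Phil. Mag.} 14 (1882), 184--186.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\bibitem{RuS} M. B. Ruskai and J. P. Solovej, Asymptotic neutrality of polyatomic molecules, in \emph{Schr\"odinger Operators}, Lecture Notes in Physics 403, Springer, 1992, 153--174.

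\bibitem{S90} J. P. Solovej, Asymptotic neutrality of diatomic molecules, \emph{Comm. Math. Phys.} 130 (1990), 185--204.

\bibitem{S91} J. P. Solovej, Proof of the ionization conjecture in a reduced Hartree-Fock model, \emph{Invent. Math.} 104 (1991), 291--311.

\bibitem{S03} J. P. Solovej, The ionization conjecture in Hartree-Fock theory, \emph{Ann. of Math.} 158 (2003), 509--576.

\bibitem{Teller} E. Teller, On the stability of molecules in the Thomas-Fermi theory, \emph{Rev. Mod. Phys.} 34 (1962), 627--631.

\end{thebibliography}

\end{document}
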